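\documentclass[aps,amsmath,amssymb]{revtex4}
\newcommand\eqn[1]{Eq.\,(\ref{#1})}
\newcommand\sect[1]{Sect.\,\ref{#1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{{\cal E}}
\newcommand{\hq}{{\hat q}}
\newcommand{\eps}{\varepsilon}
\def\Tr{\mathrm{Tr}\,}

\begin{document}

\title{Infinite-order quantum-classical transition in the Caldeira-Leggett model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical behavior of an anharmonic oscillator in an Ohmic heat bath is studied at zero temperature without any truncation. For the quartic oscillator it is proved that the susceptibility and the correlation time are finite below the critical damping and diverge faster than every power, for any mass, anharmonicity and frequency cutoff. The exponents $\gamma=\nu=1$ of the local potential approximation are thereby replaced by $\gamma=\nu=\infty$. The method needs no reflection symmetry. For an arbitrary confining polynomial potential the susceptibility is locally bounded unless the mean position jumps by at least $\ell=\sqrt{2\pi\hbar/\eta}$, and a jump smaller than $2\ell$ can disappear only in a transition of infinite order.
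\end{abstract}

\maketitle

\section{Introduction}

In the Caldeira-Leggett (CL) model friction is produced by a continuum of harmonic oscillators attached to the coordinate of a quantum particle \cite{CL}. When the damping constant $\eta$ exceeds a critical value $\eta_c$, tunneling stops and the particle is localized. This is the quantum-classical transition.

Two incompatible descriptions of it have been given. The functional renormalization group (RG) in the local potential approximation (LPA) yields a second-order transition \cite{AH}. In this framework Kov\'acs, Fazekas, Nagy and Sailer obtained numerically the exponents $\gamma=1$ of the susceptibility and $\nu=1$ of the correlation length, with Debye as well as Drude cutoffs \cite{KFNS}. On the other hand, the reduction of a deep double well to two states leads to an Ising chain with inverse-square interaction \cite{CBM}, whose flow is of the Kosterlitz-Thouless type \cite{AYH}. That reduction is uncontrolled when the barrier is low or is created by the bath itself. Numerical studies of the double well can be found in \cite{MC}.

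Most rigorous results concern two-state systems. The inverse-square Ising chain orders \cite{FS} and its magnetization jumps \cite{ACCN}. Localization is also known for the spin-boson model and for a double-well path measure \cite{Spohn}. Recently Bhattacharya determined the jump for Ising chains and spin-boson models \cite{B1}, and showed that the susceptibility of the Ising chains outgrows every power \cite{B2}. These are the results closest to ours. They rest on two-valued spins, the spin-flip symmetry, the Lee-Yang theorem and the random-cluster representation, and do not cover a particle in a general potential.

The aim of this paper is to settle the order of the transition in the CL model itself. We prove $\gamma=\nu=\infty$ for both cutoff models of \cite{KFNS}, at all values of their parameters. We also go beyond the symmetric case: we obtain the minimal jump for every polynomial potential, and the absence of finite exponents whenever the jump is less than twice the minimal one. This part uses no symmetry and no correlation inequality. Here ``infinite order'' means that the susceptibility diverges faster than any power.

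We lower an infrared (IR) cutoff on the bath shell by shell, as in Hamiltonian renormalization schemes \cite{shell}. The compensating field of \sect{sect:energy} and the reduction to two states have counterparts for Ising chains in \cite{B1,B2}. The comparison of Gaussian measures in \sect{sect:gauss} is a multiscale version of the mixture argument of \cite{mix}.

The model is defined in \sect{sect:CL}. In \sect{sect:RG} we find its low-lying spectrum and derive a bound on the blocking step. The results are stated and deduced in \sect{sect:res}, and \sect{sect:conc} contains the conclusions.

\section{The model with an infrared cutoff}\label{sect:CL}

We set $\hbar=1$, add an external field $h$, and keep the bath modes above the scale $k\le1$:
\be\label{H}
H_k(h)=-\frac{\partial_q^2}{2M}+V(q)-hq+\int_k^\infty d\omega\,\omega\left[a_\omega^\dagger a_\omega-\lambda_\omega q\,(a_\omega+a_\omega^\dagger)\right],\qquad \lambda_\omega^2=\frac{J(\omega)}{\pi\omega^2}.
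\ee
The spectral function is $J(\omega)=\eta\omega j(\omega)$, where $j\ge0$ is bounded and integrable and $j(0+)=1$. The choices $j=\theta(\Lambda-\omega)$ and $j=\Lambda^2/(\Lambda^2+\omega^2)$ give the self-energies of \cite{KFNS}. The potential is $V=V_0+\eta V_1$. Here $V_0$ is any real polynomial of even degree $d\ge4$ with positive leading coefficient, and $V_1$ has degree at most two. The term $V_1$ allows for a counterterm; it vanishes in the cutoff models of \cite{KFNS}.

Constants $C$ are independent of $k$ and locally uniform in $(\eta,h)$. Let $E_k(h)$ be the ground-state energy and $H_f$ the free bath energy, and put
\[
c_k=\int_0^k\omega\lambda_\omega^2\,d\omega=[\eta/\pi+o(1)]\,k .
\]
Completing the square with half of $H_f$ costs at most $2c_\infty q^2$, so
\be\label{basic}
-\partial_q^2+q^d+H_f\le C(1+H_k-E_k).
\ee
Similarly $H_{k'}\ge H_k-c_kq^2$ for $k'<k$, which gives $0\le E_k-E_{k'}\le Ck$. The limit $E(\eta,h)=\lim_{k\to0}E_k$ is therefore continuous, and it is concave in $h$. Its one-sided derivatives $m_\pm=-\partial_h^\pm E$ are the extreme values of the mean position. We call $D=m_+-m_-$ the jump.

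For $k>0$ a unitary shift of the oscillators turns \eqn{H} into a confined dipole Hamiltonian with massive bosons, and we use the standard properties of such models \cite{std}. The spectrum below $E_k+k$ is discrete. The ground state $\psi$ is unique, and positive as a function of $q$ and of the white noise $x_\omega=a_\omega+a_\omega^\dagger$. An eigenvector $\varphi$ with eigenvalue $E'<E_k+k$ obeys the pull-through formula
\be\label{pull}
a_\omega\varphi=\lambda_\omega\,\frac{\omega}{H_k-E'+\omega}\,q\varphi .
\ee
The Feynman-Kac formula defines a stationary reversible Markov process $X_t=(q_t,x_t)$ with one-time density $\psi^2$. We denote its law and its expectation by $\mu$. For real $f$,
\be\label{dir}
\cE(f):=\la f\psi,(H_k-E_k)f\psi\ra=\mu[\Gamma(f)],\qquad
\Gamma(f)=\frac{(\partial_qf)^2}{2M}+\int_k^\infty d\omega\,\omega\Big(\frac{\delta f}{\delta x_\omega}\Big)^2 .
\ee
The path of the particle has the Euclidean action
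\[
S[q]=\int dt\Big(\frac M2\dot q^2+V(q)-hq\Big)-\frac12\iint dt\,dt'\,q_t\,{\cal K}(t-t')\,q_{t'},\qquad
{\cal K}(t)=\frac1\pi\int_k^\infty d\omega\,J(\omega)e^{-\omega|t|}.
\]
Given this path, the bath variable at time zero is a white noise with mean $2\lambda_\omega\theta_\omega$, where
\be\label{theta}
\theta_\omega[q]=\frac\omega2\int dt\,e^{-\omega|t|}q_t .
\ee

\section{Renormalization group analysis}\label{sect:RG}

\subsection{The position at low energies}\label{sect:low}

Fix any point $(\eta_*,h_*)$ with $\eta_*>0$, and put $\ell=\sqrt{2\pi/\eta_*}$. A shift of $q$, accompanied by a shift of the oscillators, changes $E$ in the same way as a change of $V_0$ and $V_1$ within our class, up to a term linear in $h$. We may thus assume that $h_*=0$ and $m_\pm=\pm m$ at this point, with $m\ge0$.

We call $(\eta,h,k)$ \emph{$\delta$-degenerate} if $|\eta-\eta_*|$, $|h|$ and $k$ are at most $\delta$, and for both signs
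\be\label{deg}
E(\eta,h)-E(\eta,h\pm k)\ge(m-\delta)k .
\ee
By concavity the property then holds at all scales between $k$ and $\delta$.

Throughout this section limits are taken along an arbitrary \emph{degenerate sequence}, that is, a sequence of $\delta$-degenerate triples with $\delta\to0$. An example is $\eta=\eta_*$, $h=0$, $k\to0$. We pass to subsequences freely, and we measure fields from the value $h$ of the triple.

Concavity and continuity show that all slopes of $E$ at parameters tending to $(\eta_*,0)$ have modulus at most $m+o(1)$. With \eqn{deg} this gives, for every fixed $u$,
\be\label{full}
E(0)-E(uk)=m|u|k+o(k).
\ee
In particular a degenerate sequence remains degenerate if $k$ is multiplied by a constant.

Consider a Hamiltonian (\ref{H}) whose cutoff and field tend to zero, and let $\Pi$ project on its excitation energies below a threshold which also tends to zero. Adding a fixed field $\pm s$ lowers the ground-state energy by at least $\pm s\la q\ra-o(1)$, for any unit vector in the range of $\Pi$. Taking $s\to0$ after the limit, we find
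\be\label{qbound}
\|\Pi q\Pi\|\le m+o(1).
\ee
Now let $\varphi,\varphi'$ be unit vectors of mean excitation energy $o(1)$. Then
\be\label{eigen}
\la\varphi,q\varphi\ra\to\pm m\quad\Longrightarrow\quad\la\varphi',(q\mp m)\varphi\ra\to0 .
\ee
Indeed, if the threshold is much larger than both energies, \eqn{basic} allows us to replace $q$ by $\Pi q\Pi$. A vector whose expectation saturates the norm of this operator is an approximate eigenvector of it.

\subsection{Gaussian decomposition of the ground state}\label{sect:gauss}

Let $\mu$ belong to $H_k(uk)$ with $u$ fixed. Choose a smooth even function $0\le\zeta\le1$, supported in $(-1,1)$, with $\zeta(0)=1$. Write
\[
q_t=\hq_t+s\zeta(t),\qquad s=q_0,\qquad \tau_\omega=2\lambda_\omega\theta_\omega[\hq],\qquad w_\omega=2\lambda_\omega\theta_\omega[\zeta].
\]
Given $\hq$, the variables $s$ and $z=x-sw$ are independent. The second is a white noise with mean $\tau$. The first has a density $\varpi\propto e^{-A}$, where $A(s)=S[\hq+s\zeta]-S[\hq]$ is a polynomial with a fixed positive leading coefficient. We call $\hq$ \emph{$R$-regular} if the other coefficients of $A$ and $\int_1^\infty\tau_\omega^2d\omega$ are bounded in modulus by $R$.

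Denote the conditional expectation by $\la\cdot\ra_\hq$, and put $\cE_\hq=\la\Gamma(f)\ra_\hq$. Since $\theta_\omega[\zeta]\le\min(1,\omega)$, we have $\int w_\omega^2\,d\omega/\omega\le C$. Hence the derivative at fixed $z$ obeys $(\partial_sf)^2\le C\,\Gamma(f)$. For regular $\hq$ the polynomial $A$ is a bounded perturbation of a uniformly convex function. The Poincar\'e inequalities for $\varpi$ and for white noise then give
\be\label{poin}
\la f^2\ra_\hq-\la f\ra_\hq^2\le C\,\cE_\hq/k .
\ee

Next we compare two $R$-regular paths, which may belong to different values of $u$. Suppose that
\[
|\theta_\omega[\hq]-\theta_\omega[\hq']|\le D_0+2R(\omega+k/\omega)\qquad(k\le\omega\le1).
\]
We claim that, with $C$ depending on $R$ and $D_0$,
\begin{align}
|\la f\ra_\hq-\la f\ra_{\hq'}|&\le C\sqrt{(\cE_\hq+\cE_{\hq'})/k}&&\text{if } D_0<\ell/\sqrt2,\label{tr1}\\
|\la f\ra_\hq-\la f\ra_{\hq'}|&\le\tfrac12+C\sqrt{(\cE_\hq+\cE_{\hq'})/k}&&\text{if } D_0<\ell\text{ and }|f|\le1.\label{tr2}
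\end{align}

Choose $\beta>D_0^2/\ell^2$, with $\beta<1/2$ in the first case and $\beta<1$ in the second. Let $1/2<2^nk\le1$. Shell $i<n$ consists of the modes in $[2^ik,2^{i+1}k)$, and shell $n$ consists of the remaining modes and $s$. Since $4\lambda_\omega^2=8\eta j(\omega)/(\eta_*\ell^2\omega)$, the integral of $(\tau-\tau')^2$ is at most $C$ over each shell, and at most $8\beta i\ln2+C$ over the first $i$ shells.

We compare both conditional laws with the law in which $z$ has mean $(\tau+\tau')/2$ and $s$ is uniform on $[0,1]$. Starting from $\hq$, we change the shells one by one, the slowest first. Let $Y_i$ be the density of the change in shell $i$, and let $Z_i=Y_0\cdots Y_{i-1}$. The mean of $f$ changes in total by
\be\label{tele}
\sum_{i=0}^n\la Z_i\Delta_i\ra_\hq ,
\ee
where $\Delta_i$ is the average of $(Y_i-1)f$ over shell $i$ alone. We have $\la Y_i^2\ra_\hq\le C$. The Schwarz inequality and the Poincar\'e inequality in this shell therefore give
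\[
\la\Delta_i^2\ra_\hq\le C\,2^{-i}\cE_\hq/k .
\]
The variable $\ln Z_i$ is Gaussian with variance $d_i^2\le2\beta i\ln2+C$. Thus $\la Z_i^2\ra_\hq=e^{d_i^2}\le C2^{2\beta i}$. For $\beta<1/2$ the sum (\ref{tele}) is bounded by a convergent geometric series, which proves \eqn{tr1}.

For \eqn{tr2} choose $r>0$ and $\beta'$ with $(1+r)\beta<\beta'<1$, and put $\Theta_i=\Theta\,2^{\beta'i}$. Using $|\Delta_i|\le2$ and $\la Z_i\ra_\hq=1$, and splitting according to whether $Z_i\le\Theta_i$, we get
\[
\la Z_i|\Delta_i|\ra_\hq\le\Theta_i^{1/2}\la\Delta_i^2\ra_\hq^{1/2}+2\Theta_i^{-r}e^{r(1+r)d_i^2/2}.
\]
The first terms again sum geometrically. The second terms sum to at most $C\Theta^{-r}$, which is below $1/4$ for large $\Theta$. The same estimate for $\hq'$ completes the proof.

\subsection{Typical paths}\label{sect:paths}

Let $\varphi=f\psi$ be a real unit vector with $\cE(f)=o(k)$; the choice $f=1$ is allowed. Put $f_t=f(X_t)$, $\mu_f=f_0^2\mu$, $L=1/k$ and $I_t=\int_0^tq_{t'}dt'$. Fix $y$ and $\eps>0$, and suppose that
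\be\label{hyp}
\liminf\mu_f\big(I_L\ge(y+\eps)L\big)>0 .
\ee
Let $\Omega$ be the event that $\hq$ is $R$-regular and
\be\label{good}
y-R(\omega+k/\omega)\le\theta_\omega[\hq]\le m+\eps+R(\omega+k/\omega)\qquad(k\le\omega\le1).
\ee
We show that $\liminf\mu_f(\Omega)>0$ for some $R$. This $R$ depends on $f$ only through the lower bound in \eqn{hyp}. The mirror statement, with $q\to-q$, is proved in the same way.

First consider times up to $L$. We have $\mu[(f_0-f_t)^2]\le2|t|\cE(f)$. Hence $\mu_f$ differs by $o(1)$ in total variation from its time translates by at most $L$, and from $\mu'=|f_0f_L|\mu$. The vectors $e^{-t(H_k-E_k)}|\varphi|$ have norm at most one and energy $o(k)$. For $0\le t\le L$ and a small fixed $s>0$, \eqn{basic} and the Feynman-Kac formula give
\be\label{expmom}
\mu'[q_t^d]\le C,\qquad \mu'[e^{\pm sI_t}]\le e^{t[E_k(uk)-E_k(uk\pm s)]}\le e^{s(m+\eps/2)t}.
\ee
It follows that $Y=\int_0^L(I_t-(m+\eps)t)_+\,dt$ is bounded in $\mu_f$-probability.

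Later times are controlled by the relative entropy $\int\varphi^2\ln(\varphi^2/\psi^2)$. By \eqn{basic} the mean boson number in $\varphi$ is at most $C/k$. The logarithmic Sobolev inequality \cite{Gross} then gives $\int\varphi^2\ln\varphi^2\le C/k$. The decomposition of \sect{sect:gauss} and Jensen's inequality give
\[
-\ln\psi^2(s,x)\le\mu[-\ln\varpi(s)]-\big(x,\mu[\tau]+sw\big)+\tfrac12\mu\big[\|\tau+sw\|^2\big].
\]
We have $\mu[\|\tau\|^2]+\|w\|^2\le C\|\lambda\|^2\le C/k$, so the last two terms have mean $O(1/k)$ in $\varphi$. In the first term write
\[
-\ln\varpi(s)=A(s)-A(q_0)-\ln\varpi(q_0).
\]
The coefficients of $A$, and $A(q_0)$ itself, have bounded $\mu$-means by \eqn{basic}. The conditional entropy $\mu[-\ln\varpi(q_0)]$ is at most $\frac12\ln(2\pi e\,\mu[q_0^2])$. The first term is thus at most $C(1+s^d)$, and the relative entropy is $O(1/k)$.

By \eqn{basic}, $H_k-E_k-v|q|\ge-Cv$ for $0\le v\le1$. For $Y'=k\int e^{-k|t|/2}|q_t|\,dt$ the Feynman-Kac formula therefore gives $\ln\mu[e^{Y'/k}]\le C/k$. The entropy inequality yields $\mu_f[Y']\le C$.

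The convolution of ${\cal K}$ with $\zeta$ is at most $Ce^{-k|t|/2}/(1+t^2)$, and the times $|t|>L$ contribute at most $CY'k/\omega$ to $\theta_\omega$. With \eqn{expmom} and time reversal, this shows that $\hq$ is $R$-regular with $\mu_f$-probability close to one when $R$ is large.

The lower bound in \eqn{good} comes from Riesz's rising-sun argument. With probability bounded below, we have both $I_L\ge(y+\eps)L$ and $\int_0^L(q_t-y)^2dt\le CL$. Let ${\cal B}$ be the set of times $t\le L$ at which $I_t-yt$ equals its minimum over $[t,L]$. This minimum grows only on ${\cal B}$, so $\int_{\cal B}(q_t-y)\,dt\ge\eps L$. By the Schwarz inequality $|{\cal B}|\ge2\kappa L$ with a fixed $\kappa>0$. At least half of ${\cal B}$ lies in $[0,(1-\kappa)L]$. Averaging over time translations, we conclude that the event
\[
I_t\ge yt\quad\text{for all }0\le t\le\kappa L
\]
has $\mu_f$-probability bounded below. Given $X_0$, the future and the reflected past are independent and equally distributed. The event thus occurs in both time directions with at least the square of that probability.

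Positive times contribute $\frac12\omega^2\int_0^\infty e^{-\omega t}I_t\,dt$ to $\theta_\omega[q]$. For $t>\kappa L$ we use $|I_t|\le Y'e^{kt/2}/k$. On the above event twice this contribution lies between
\[
y-C(1+Y')k/\omega\qquad\text{and}\qquad m+\eps+\omega^2Y+C(1+Y')k/\omega .
\]
The same holds for negative times, and $|\theta_\omega[q]-\theta_\omega[\hq]|\le|q_0|\omega$. This proves the claim.

\subsection{Flow of the ground-state energy}\label{sect:energy}

Along a subsequence the limits
\[
e(u)=\lim\frac{E_k(0)-E_k(uk)}k,\qquad e_1=\lim\frac{E_k(0)-E(0)}k
\]
exist. The function $e$ is convex, $e(0)=0$ and $|e'|\le m$. Where $e'(u)$ exists, it is the limit of $\la q\ra$ in the ground state $\psi_u$ of $H_k(uk)$.

Putting the modes below $k$ into the coherent state $a_\omega=\lambda_\omega y$ gives $E(0)\le E_k(2c_ky)+c_ky^2$. In the limit,
\be\label{parab}
e(u)\le e_1+\frac{\pi u^2}{4\eta_*}.
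\ee
Equality holds at $u=\pm u_0$, where $u_0=2\eta_*m/\pi$. To see this, take the ground state of $H_{k^2}(vk)$ with $v>0$ fixed. It has $\la q\ra\to m$ by \eqn{full}. In terms of $\tilde a_\omega=a_\omega-\lambda_\omega m$, the part of the Hamiltonian below $k$ is
\[
\int_{k^2}^kd\omega\,\omega\big[\tilde a_\omega^\dagger\tilde a_\omega-\lambda_\omega(q-m)(\tilde a_\omega+\tilde a_\omega^\dagger)\big]+(c_k-c_{k^2})(m^2-2mq).
\]
\eqn{pull} holds for this state with $\tilde a_\omega$ and $q-m$ in place of $a_\omega$ and $q$. By \eqn{eigen}, the spectral weight of $q-m$ at energies below $\sqrt k$ tends to zero. The integral therefore has expectation $o(k)$, and
\[
E(vk)\ge E_k(vk+2c_km)+c_km^2-o(k).
\]
Letting $v\to0$ gives equality in \eqn{parab} at $u_0$; the point $-u_0$ is treated likewise. A convex function touched from above by a parabola has the slope of the parabola there. Hence $e'(\pm u_0)=\pm m$, and for some constant $e_0$
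\be\label{lines}
e(u)=m|u|-e_0\quad(|u|\ge u_0),\qquad e_1=\eta_*m^2/\pi-e_0 .
\ee

We now prove that at every point of differentiability
\be\label{slopes}
e'(u)>m-\ell\ \Longrightarrow\ e'(u)=m,\qquad e'(u)<-m+\ell\ \Longrightarrow\ e'(u)=-m .
\ee
It suffices to treat the first implication. Choose $y$ and $\eps$ with $y+\eps<e'(u)$ and $D_0=m+\eps-y<\ell$. In both $\psi_u$ and $\psi_{u_0}$ the variable $I_L/L$ has a bounded second moment and a limiting mean above $y+\eps$. Thus \eqn{hyp} holds, and $\Omega$ has probability bounded below in both path measures.

Suppose that $\la\psi_u,\psi_{u_0}\ra\to0$. Let $f$ be $K^{-1}\ln(\psi_{u_0}/\psi_u)$, truncated to $[-1,1]$, with $K$ fixed. Then $f\to-1$ in probability in the first measure, and $f\to1$ in the second. By \eqn{dir},
\[
\int\psi_u^2\,\Gamma\Big(\ln\frac{\psi_u}{\psi_{u_0}}\Big)=\la\psi_u,[H_k(u_0k)-E_k(u_0k)]\psi_u\ra\le Ck,
\]
and the same holds with the two states exchanged. Markov's inequality lets us pick paths $\hq,\hq'$ in $\Omega$, one for each measure, such that
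\[
\la f\ra_\hq\le-\tfrac12,\qquad\la f\ra_{\hq'}\ge\tfrac12,\qquad\cE_\hq+\cE_{\hq'}\le Ck/K^2 .
\]
For large $K$ this contradicts \eqn{tr2}. So the overlap is bounded below. We may then divide by it in the identity
\[
[E_k(u_0k)-E_k(uk)]\la\psi_u,\psi_{u_0}\ra=(u-u_0)k\la\psi_u,q\psi_{u_0}\ra .
\]
With \eqn{eigen} this gives $e(u)-e(u_0)=m(u-u_0)$, and convexity gives $e'(u)=m$.

Applying \eqn{slopes} at $u=-u_0$, where $e'=-m$, we obtain
\be\label{jump}
m=0\qquad\text{or}\qquad2m\ge\ell .
\ee

For the rest of this section we assume one of two conditions:
\begin{itemize}
\item[(A)] $D=2m<2\ell$;
\item[(B)] $V_0$ and $V_1$ are even, $V'$ is convex on $[0,\infty)$, and $h_*=0$.
\end{itemize}
Under (A), \eqn{slopes} leaves only the slopes $\pm m$. Under (B) with $m>0$, symmetry and \eqn{full} force $h=o(k)$. For ferromagnets with potentials of type (B) the magnetization is concave in positive fields \cite{EMN}. This applies to $S[q]$ by time discretization, since ${\cal K}\ge0$. Then $e'$ is concave, hence continuous, on $(0,\infty)$. By \eqn{slopes} it equals $m$ there.

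In both cases $e(0)=0$ forces $e_0=0$. Along every degenerate sequence we thus have
\be\label{flow}
e(u)=m|u|,\qquad E_k-E=\frac{\eta_*}\pi m^2k+o(k).
\ee

\subsection{Low-lying levels}\label{sect:gap}

Put $G=(H_k-E_k)/k$. We show that the third min-max level of $G$ stays above a constant $g>0$. If $m=0$, this is true already for the second level.

Suppose that three eigenvalues of $G$ tend to zero, and let $\varphi=f\psi$ be any real unit vector in the span of the eigenvectors. Write $H_k=H_{2k}+H_{\rm sh}$. \eqn{flow} gives $\la H_{\rm sh}\ra_\varphi\le-\eta_*m^2k/\pi+o(k)$. On the other hand, \eqn{pull} gives
\[
\la H_{\rm sh}\ra_\varphi=-\int_k^{2k}d\omega\,\omega\lambda_\omega^2\,\Big\la q\varphi,\Big[1-\Big(\frac{G}{G+\omega/k}\Big)^2\Big]q\varphi\Big\ra+o(k).
\]
The square bracket decreases from one to zero as $G$ increases. By \eqn{qbound}, the vector $q\varphi$ has weight at most $m^2+o(1)$ at energies $o(1)$. The two estimates are compatible only if it has weight $m^2-o(1)$ at energies $o(k)$.

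It follows that $\mu[f_0f_LI_L^2]\ge[m^2-o(1)]L^2$. Combined with \eqn{expmom} for arbitrarily small $\eps$, this shows that $|I_L|/L\to m$ in $\mu_f$-probability. So \eqn{hyp} or its mirror image holds with $y=m-2\eps$ and probability at least $1/3$. Fix $3\eps<\ell/\sqrt2$, and let $\Omega_\pm$ be the event (\ref{good}) and its mirror image. Then $\mu_f(\Omega_+)+\mu_f(\Omega_-)$ is bounded below, uniformly in $\varphi$.

The span has dimension three, so we can choose $\varphi$ with $\mu[f1_{\Omega_+}]=\mu[f1_{\Omega_-}]=0$. Split the variance of $f$ on $\Omega_\pm$ into the variance at fixed $\hq$ and the variance of $\la f\ra_\hq$. Eqs.~(\ref{poin}) and (\ref{tr1}) give
\[
\mu_f(\Omega_\pm)=\mu[f^21_{\Omega_\pm}]\le C\,\cE(f)/k\to0,
\]
a contradiction. For $m=0$ the event $\Omega_+$ alone suffices, so two eigenvectors already give the contradiction. The constant $g$ can be chosen independent of the sequence, since otherwise a diagonal sequence would have no gap.

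Let $m>0$. By \eqn{flow}, the states $\psi_{\pm1}$ have $\la q\ra\to\pm m$ and $\la G\ra\to0$. By \eqn{eigen} they are asymptotically orthogonal. Hence $G$ has exactly two eigenvalues tending to zero. Let $P$ be their spectral projection, let $|\pm\ra$ be an orthonormal basis of its range close to $\psi_{\pm1}$, and put $\sigma=|+\ra\la+|-|-\ra\la-|$. Let $\Pi$ project on $G\le k^{-1/2}$. We have shown that
\be\label{doublet}
\|GP\|\to0,\qquad G\ge g(1-P),\qquad\|\Pi qP-m\sigma\|\to0 .
\ee
For $m=0$ these relations hold with $P$ of rank one and $\sigma=0$.

\subsection{Blocking step}\label{sect:block}

The blocking step is the partial trace over the bath modes between $k/b$ and $k$, with $b$ fixed. Fix $1/2<p'<p<1$. For a trace-class operator $\rho$ on the Hilbert space of $H_k$ define
\[
\|\rho\|_k=\|W\rho W\|_{\rm tr},\qquad W=(1+G)^p .
\]
If $\rho$ also acts on modes below $k$, these are traced out first. We prove that there are $b>1$ and $\delta>0$ such that every $\delta$-degenerate triple satisfies
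\be\label{contr}
\|\rho\|_k\le b^{-p'}\|\rho\|_{k/b}\qquad\text{whenever}\quad\Tr\rho=\Tr q\rho=0 .
\ee
For $m=0$ the condition $\Tr q\rho=0$ is not needed.

For any $k'<k$ write
\[
\tilde G=\frac{H_{k'}-E_{k'}}k=G+G_f-q\Phi+\frac{E_k-E_{k'}}k ,
\]
where $G_f=k^{-1}\int_{k'}^k\omega a_\omega^\dagger a_\omega d\omega$ and $\Phi=k^{-1}\int_{k'}^k\omega\lambda_\omega(a_\omega+a_\omega^\dagger)d\omega$. Put $G_0=1+G+G_f$. We have $\Phi^2\le C(1+G_f)$, and \eqn{basic} gives $q^2\le C(1+G)^{1/2}$. Hence $\|q\Phi G_0^{-3/4}\|\le C$. It follows that, uniformly in $k'$,
\be\label{dom}
\|G_0(1+\tilde G)^{-1}\|\le C,\qquad\|W(1+\tilde G)^{-p}\|\le C .
\ee
The second bound follows from the first by the Heinz inequality.

Now take $k'=k/b$. By Eqs.~(\ref{qbound}) and (\ref{doublet}) there is a self-adjoint operator $Q$, commuting with $P$, such that $QP=m\sigma$, $\|Q\|\le m$ and $\|\Pi q\Pi-Q\|\to0$. With $c=(c_k-c_{k/b})/k$ define
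\[
B=G(1-P)+\frac1k\int_{k/b}^kd\omega\,\omega\,(a_\omega-\lambda_\omega Q)^\dagger(a_\omega-\lambda_\omega Q)+c\,(m^2-Q^2).
\]
This operator commutes with $P$, obeys $B\ge g(1-P)$, and satisfies \eqn{dom} in place of $\tilde G$. By \eqn{flow},
\[
T=\tilde G-B=GP-(q-Q)\Phi+o(1).
\]
\eqn{basic} gives $(1-\Pi)q^2(1-\Pi)\le C\sqrt k\,G$. Using $q-\Pi q\Pi=q(1-\Pi)+(1-\Pi)q\Pi$, we obtain
\[
\|G_0^{-1/2}TG_0^{-1/2}\|\to0,\qquad\|TG_0^{-3/4}\|\le C .
\]

The resolvent difference ${\cal D}_t=(t+1/b+B)^{-1}T(t+1/b+\tilde G)^{-1}$ thus tends to zero in norm for each $t\ge0$. Since $(1+G){\cal D}_t$ stays bounded, interpolation gives $\|W{\cal D}_t\|\to0$. Moreover $\|W{\cal D}_t\|\le C_b(1+t)^{p-5/4}$. The representation $x^{-p}\propto\int_0^\infty t^{-p}(t+x)^{-1}dt$ and dominated convergence yield
\be\label{conv}
\big\|W\big[(1+b\tilde G)^{-p}-(1+bB)^{-p}\big]\big\|\to0 .
\ee

Normalize $\|\rho\|_{k/b}=1$, so that $\rho=(1+b\tilde G)^{-p}\rho_0(1+b\tilde G)^{-p}$ with $\|\rho_0\|_{\rm tr}=1$. By \eqn{conv} we may replace $\tilde G$ by $B$, with an error $o(1)$ in $\|\cdot\|_k$. In the following estimates $C$ does not depend on $b$.

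On the range of $1-P$ we have $1+B\le(1+1/g)B$. So $\|(1+G)(1+bB)^{-1}(1-P)\|\le C/b$, and the Heinz inequality gives
\be\label{exc}
\|W(1+bB)^{-p}(1-P)\|\le Cb^{-p}.
\ee

On $|\pm\ra$ the operator $bB$ is the free Hamiltonian $G_b=bG_f$, with frequencies $x\in[1,b]$, displaced by $\pm m\lambda$. The off-diagonal elements of the blocked $\rho$ are therefore bounded by the norm of $(1+G_b)^{-p}U(1+G_b)^{-p}$. Here $U$ is the displacement by $v=2m\lambda$. In the limit $v_x^2=2\alpha/x$, with $\alpha=(2m/\ell)^2\ge1$ by \eqn{jump}. For one mode, normal ordering gives
\[
\big\|e^{-txa^\dagger a}e^{v(a^\dagger-a)}e^{-txa^\dagger a}\big\|\le\exp\Big(-\frac{v^2}2+\frac{v^2}{e^{2tx}-1}\Big).
\]
We use this bound for $x>1/t$ and the bound $1$ for the other modes. For $1/b\le t\le1$ the result is $\|e^{-tG_b}Ue^{-tG_b}\|\le C(bt)^{-\alpha}$. Inserting $(1+G_b)^{-p}\propto\int_0^\infty t^{p-1}e^{-t(1+G_b)}dt$ twice, and using the smaller of the two times, we find
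\be\label{off}
\|(1+G_b)^{-p}U(1+G_b)^{-p}\|\le\frac Cb+C\int_0^1dt\,t^{p-1}\min\Big(1,\frac1{bt}\Big)\le Cb^{-p}.
\ee

By Eqs.~(\ref{exc}) and (\ref{off}), the blocked operator has the form
\[
d_+|+\ra\la+|+d_-|-\ra\la-|+\rho_1,\qquad\|\rho_1\|_k\le Cb^{-p}+o(1).
\]
Both $|\Tr\rho_1|$ and $|\Tr q\rho_1|$ are at most $C\|\rho_1\|_k$, while $\la\pm|q|\pm\ra\to\pm m$. The two constraints in \eqn{contr} thus give $|d_\pm|\le C\|\rho_1\|_k$. For $m=0$ there is a single diagonal element, which is fixed by $\Tr\rho=0$.

In either case $\|\rho\|_k\le Cb^{-p}+o(1)$, uniformly in $\rho$. We choose $b$ with $Cb^{-p}<b^{-p'}/2$. If no $\delta$ made \eqn{contr} true, the counterexamples would form a degenerate sequence violating this estimate. This proves \eqn{contr}.

\section{Results}\label{sect:res}

\subsection{Arbitrary potential}\label{sect:gen}

\emph{For every model of \sect{sect:CL} and every point $(\eta_*,h_*)$ with $\eta_*>0$, the following holds with $\ell=\sqrt{2\pi/\eta_*}$.}
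\begin{enumerate}
\item[(i)] \emph{Either $D\ge\ell$, or $D=0$ and the susceptibility $\chi_k=-\partial_h^2E_k$ is bounded near the point, uniformly for small $k$.}
\item[(ii)] \emph{Suppose that $D>0$ and that (A) or (B) holds. Then for every $N>0$ there is a field $h(\eta)\to h_*$ such that, as $\eta\to\eta_*$, the mean position changes by $D+o(1)$ between the fields $h(\eta)\pm|\eta-\eta_*|^N$.}
\end{enumerate}
Thus a jump of this kind is either preserved or rounded over a range of fields smaller than every power of $|\eta-\eta_*|$.

The alternative for $D$ in (i) is \eqn{jump}. If $D=0$, all triples close enough to $(\eta_*,0,0)$ are $\delta$-degenerate. Let $\psi$ be the ground state of $H_k$, and let $\varphi\perp\psi$ be a unit vector with excitation energies below a small $\kappa\ge k$. By \eqn{dom}, the operator $\rho=|\psi\ra\la\varphi|$ has $\|\rho\|_\kappa\le C$. Iterating \eqn{contr} from $\kappa$ up to a fixed scale gives $|\la\varphi,q\psi\ra|\le C\kappa^{p'}$.

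The spectral weight of $q\psi$ at excitation energies in $(0,\kappa]$ is therefore at most $C\kappa^{2p'}$. By \sect{sect:gap} there is no weight in $(0,gk/2)$. Second-order perturbation theory and a sum over dyadic $\kappa$ give $\chi_k\le C+C\sum_\kappa\kappa^{2p'-1}\le C$. This proves (i).

For (ii) choose $p'$ with $N(1-p')<1$, and decrease $\delta$ so that $\delta<m$. For small $k$ consider
\[
F(\eta,h)=\frac{2E_{k^2}(h)-E_{k^2}(h+k)-E_{k^2}(h-k)}{2k},\qquad F^*(\eta)=\max_{|h|\le h_0}F(\eta,h).
\]
We have $F^*(\eta_*)\ge m-Ck$. Take $h_0\le\delta$ so small that, for $\eta$ near $\eta_*$ and small $k$, the slopes of $E_{k^2}$ on $[-2h_0,2h_0]$ have modulus at most $m+\delta/4$. If $h$ stays away from zero, then $F\le\delta/4$ as $\eta\to\eta_*$ and $k\to0$.

Suppose that $F^*(\eta)\ge m-\delta/4$. Then any maximizer $h$ is interior, and both difference quotients in $F$ are at least $m-3\delta/4$. So $(\eta,h,k)$ is $\delta$-degenerate. With the ground states $\Psi_h$ of $H_{k^2}(h)$, put
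\[
\rho=|\Psi_h\ra\la\Psi_h|-\tfrac12|\Psi_{h+k}\ra\la\Psi_{h+k}|-\tfrac12|\Psi_{h-k}\ra\la\Psi_{h-k}| .
\]
Clearly $\Tr\rho=0$, and the condition $\partial_hF=0$ says that $\Tr q\rho=0$. Partial traces preserve both identities.

The eigenvalue equations give $\|[H_{k^2}(h)-E_{k^2}(h)]\Psi_{h\pm k}\|\le Ck$. Hence $\|\rho\|_k\le C$ by \eqn{dom}. At the scales $k_i=b^ik\le\delta$, \eqn{contr} now gives
\be\label{iter}
\|\rho\|_{k_i}\le Cb^{-p'i}.
\ee

By the Hellmann-Feynman theorem,
\[
k\,\partial_\eta F=\Tr\rho\Big[V_1(q)-\frac q{2\eta}\int_{k^2}^\infty d\omega\,\omega\lambda_\omega(a_\omega+a_\omega^\dagger)\Big].
\]
The modes below $k$ contribute $O(k)$ by \eqn{pull}. The modes in $[k_i,k_{i+1}]$ contribute at most $Ck_{i+1}\|\rho\|_{k_i}$, because $\pm q\Phi\le C(1+\tilde G)$ and $p>1/2$. The remaining modes and $V_1$ are bounded by \eqn{basic} at the last scale $k_i$, which exceeds $\delta/b$. Summing with \eqn{iter}, we arrive at
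\be\label{lip}
|\partial_\eta F|\le Ck^{p'-1}.
\ee

At fixed $k$ the function $F^*$ is Lipschitz, and almost everywhere its derivative equals $\partial_\eta F$ at a maximizer. Integrating \eqn{lip} gives
\[
F^*(\eta)\ge m-Ck-Ck^{p'-1}|\eta-\eta_*|,
\]
as long as the right side exceeds $m-\delta/4$. For $k=|\eta-\eta_*|^N$ the right side tends to $m$. The maximizers $h(\eta)$ then tend to zero, and the triples $(\eta,h(\eta),k)$ form a degenerate sequence. Now \eqn{full} gives (ii).

\subsection{Symmetric oscillator}

Let $V_0$ and $V_1$ be even and $h=0$. By the Griffiths inequalities the correlation function $\mu[q_0q_t]$ increases as $k$ decreases; denote its limit by ${\cal C}(t)$. Let $\eta_c$ be the infimum of the dampings with $D>0$, and let $m_c=D(\eta_c)/2$. The susceptibility and the correlation time are
\[
\chi=\lim_{k\to0}\chi_k=2\int_0^\infty{\cal C}(t)\,dt,\qquad\xi=\sup\{t:{\cal C}(t)\ge m_c^2/2\}.
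\]
The time $\xi$ takes the place of the length used in \cite{KFNS}, which is read off from a singularity of the truncated flow in the broken phase.

\emph{Suppose that $V_1=0$ and that $V'$ is convex on $[0,\infty)$, as it is for every even quartic potential. Then $0<\eta_c<\infty$ and $\eta_cm_c^2\ge\pi/2$. Both $\chi$ and $\xi$ are finite for $0<\eta<\eta_c$, and for every $N$}
\be\label{main}
\lim_{\eta\uparrow\eta_c}(\eta_c-\eta)^N\chi=\lim_{\eta\uparrow\eta_c}(\eta_c-\eta)^N\xi=\infty .
\ee
\emph{The convexity can be replaced by $\eta_cm_c^2<2\pi$. For $V_1\ne0$ the same conclusions hold whenever $\eta_c<\infty$.}

By (i), $\chi$ is finite below $\eta_c$. So is $\xi$, because ${\cal C}$ decreases and therefore $\chi\ge m_c^2\xi$. For small $\eta$ the length $\ell$ exceeds the bound on $D$ implied by \eqn{basic}, so $\eta_c>0$.

To see that $\eta_c<\infty$ for $V_1=0$, note that ${\cal K}(t)\ge\eta/[C(1+t^2)]$ at $k=0$. Pin the path to zero at integer times, and keep only a coupling $\eta/(C'|i-j|^2)$ between its integrals over distinct unit intervals $i,j$. By the Griffiths inequalities this lowers the correlations. The integrals then have an even, nondegenerate single-site law which does not depend on $\eta$.

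Wells' inequality \cite{Wells} bounds the correlations of such a ferromagnet from below by those of Ising spins of a fixed positive length, with the same couplings. The inverse-square Ising chain is ordered at large coupling \cite{FS}. Hence $\chi=\infty$ for large $\eta$, and $D>0$ there by (i).

Again by (i), the set where $D=0$ is open. Thus $D(\eta_c)\ge\ell$, which is the inequality $\eta_cm_c^2\ge\pi/2$.

Finally, apply the proof of (ii) at $(\eta_c,0)$, with $k=(\eta_c-\eta)^N$. By symmetry we may take $h(\eta)\le0$. Concavity gives
\[
E(\eta,0)-E(\eta,k)\ge E(\eta,h(\eta))-E(\eta,h(\eta)+k),
\]
so the triples $(\eta,0,k)$ also form a degenerate sequence. The ground state of $H_k$ lies in the range of $P$, and \eqn{doublet} gives
\[
{\cal C}(1/k)\ge\la q\psi,e^{-G}q\psi\ra\ge m_c^2-o(1).
\]
Hence $\xi\ge(\eta_c-\eta)^{-N}$ near $\eta_c$. Since $N$ is arbitrary and $\chi\ge m_c^2\xi$, \eqn{main} follows.

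\section{Conclusions}\label{sect:conc}

We have shown that the quantum-classical transition of the quartic CL oscillator has $\gamma=\nu=\infty$, for every mass, anharmonicity and frequency cutoff. The independence of the cutoff reported in \cite{KFNS} is thus true of the full model, but the values $\gamma=\nu=1$ are not its asymptotic exponents. They may still serve as effective exponents farther from $\eta_c$.

The mechanism does not depend on symmetry. Coexisting extreme positions are at least $\ell$ apart. At this distance the orthogonality of their bath states makes tunneling at most marginal, as \eqn{off} shows. Under (A) or (B) only two levels survive in the IR, so the only relevant perturbation is their energy difference, and the field compensates it.

We have not derived the precise Kosterlitz-Thouless form $\ln\chi\sim(\eta_c-\eta)^{-1/2}$ or the equality $D=\ell$ at the transition. The bath without a frequency cutoff is not covered. Neither is the disappearance of jumps $D\ge2\ell$ outside class (B), where there is room for a third phase between the extreme ones.

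\end{document}
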